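\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Open}{Open Problem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Succ}{\operatorname{Succ}}
\newcommand{\Sii}{\Sigma^1_1}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\Claim}[1]{\par\medskip\noindent\textbf{Claim #1.} }

\title{The Descriptive Main Gap Fails at $\beth_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman, Hyttinen and Kulikov proved that, for suitable regular $\kappa>2^{\aleph_0}$, the isomorphism relation on the models of size $\kappa$ of a countable theory is Borel exactly when the theory is classifiable and shallow. We show in ZFC that this correspondence breaks down at $\kappa=\beth_\omega$: there is an $\omega$-stable shallow theory without DOP whose isomorphism relation is a $\Sii$-complete set. We also locate the failure exactly. If $\kappa=\aleph_\gamma$ is uncountable and $2^{<\kappa}=\kappa$, then all classifiable shallow theories have Borel isomorphism relations at $\kappa$ if and only if $\cf(\kappa)>\omega$ or $\kappa\ge\beth_{\omega_1}(|\gamma|+\aleph_0)$. Under Martin's Axiom the correspondence also fails at every uncountable cardinal below the continuum.
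\end{abstract}

\maketitle

\section{History and Motivation}

Shelah's Main Gap \cite{Sh} divides the countable complete theories into two groups. The models of a classifiable shallow theory are described by well-founded trees of countable submodels. Every other theory has the maximal number of models in every uncountable cardinality. Descriptive set theory offers a different test of simplicity: code the models of $T$ of size $\kappa$ as points of $2^\kappa$, and ask whether the isomorphism relation $\cong^\kappa_T$ is Borel.

For $\kappa=\omega$ the two tests disagree. Koerwien \cite{Ko} found an $\omega$-stable theory of depth $2$ without DOP for which $\cong^\omega_T$ is not Borel. Friedman, Hyttinen and Kulikov \cite[Theorem 63]{FHK} discovered that the tests agree higher up. If $\kappa^{<\kappa}=\kappa>2^{\aleph_0}$ and $\kappa$ is not weakly inaccessible, then
\[
\cong^\kappa_T\text{ is Borel}\iff T\text{ is classifiable and shallow.}\tag{$*$}
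\]
This is a main piece of evidence for their thesis that descriptive complexity at uncountable cardinals reflects stability theory. Mangraviti and Motto Ros \cite{MMR} removed the restriction on weak inaccessibility, bounded the Borel rank in terms of the depth, and called the result the Descriptive Main Gap Theorem. They formulate the underlying problem for arbitrary uncountable cardinals \cite[Questions 1.3 and 1.4]{MMR}: for which $T$ and $\kappa$ is $\cong^\kappa_T$ Borel, and does the answer depend on $\kappa$ at all?

The hypothesis $\kappa^{<\kappa}=\kappa$ makes $\kappa$ regular. The weaker hypothesis $2^{<\kappa}=\kappa$ also admits the singular strong limit cardinals. Those of countable cofinality carry a particularly well-behaved descriptive set theory, in which for instance Souslin's theorem holds; see Dimonte and Motto Ros \cite{DMR}. Shelah's structure theory applies in all uncountable cardinalities, so one would expect at least the implication from right to left in $(*)$ to extend to these cardinals. We show that it does not, and we determine where it holds.
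\begin{itemize}
\item In ZFC there is an $\omega$-stable classifiable shallow theory $T$ such that $\cong_T^{\beth_\omega}$ is a $\Sii$-complete set (Theorem~\ref{thm:Td}). So deciding isomorphism of two models of $T$ is as hard as deciding isomorphism of two arbitrary graphs of that size.
\item Let $\kappa=\aleph_\gamma>\omega$ and $2^{<\kappa}=\kappa$. The implication from right to left in $(*)$ holds for all $T$ if and only if $\cf(\kappa)>\omega$ or $\kappa\ge\beth_{\omega_1}(|\gamma|+\aleph_0)$ (Theorem~\ref{thm:main}).
\item This implication holds whenever $\kappa^\omega=\kappa$ (Theorem~\ref{thm:positive}). Under Martin's Axiom it fails for all uncountable $\kappa<2^{\aleph_0}$ (Theorem~\ref{thm:Q}). In particular, at $\aleph_1$ it is independent of ZFC.
\end{itemize}
The implication from left to right at singular cardinals is not treated here.

The reason for the failure at $\beth_\omega$ is the following. Shelah's invariants of a model are computed after a countable submodel has been chosen as the root of the decomposition, and there are $\kappa^\omega$ choices. In our theories the root contains a point from each of countably many sorts $K_n$. Moving the $n$th point changes the invariants of finitely many elements of the model, and these elements can be prescribed at will. By moving all the points one can shift the invariants one step along an infinite sequence of elements. We arrange that the available sequences are the branches of a given tree on $\kappa$.

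The closest earlier work is that of Bouscaren and Hrushovski \cite{BH}, which suggested looking at the choice of the root. They showed that non-isomorphic models of size $\aleph_1$ of an $\omega$-stable classifiable shallow theory can be equivalent in the logic with dimension quantifiers and quantifiers over algebraic closures of finite sets. This does not by itself prevent Borelness. For instance, every classifiable theory of finite depth has a Borel isomorphism relation at $\beth_\omega$ under GCH, by Theorem~\ref{thm:few}. Hyttinen, Moreno and V\"a\"an\"anen \cite{HMV} study Borelness of single isomorphism classes without assuming $\kappa^{<\kappa}=\kappa$. Our positive results adapt known arguments; the main new ingredient is the construction in Section~\ref{sec:cofomega}.

\section{Introduction}

\subsection{Notations and Conventions}
We work in ZFC, and $\kappa$ is always an uncountable cardinal. Assumptions on cardinal arithmetic are stated where they are used. For $\kappa=\aleph_\gamma$ we put
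\[\mu(\kappa)=|\gamma|+\aleph_0,\]
the number of cardinals $\le\kappa$. As usual $\beth_0(\mu)=\mu$, $\beth_{\alpha+1}(\mu)=2^{\beth_\alpha(\mu)}$, and suprema are taken at limits.

Theories are first-order, countable and complete, and have infinite models. \emph{Classifiable} means superstable without DOP and OTOP. An $\omega$-stable theory without DOP is classifiable. By $I(T,\kappa)$ we denote the number of models of $T$ of size $\kappa$ up to isomorphism.

We describe our examples using sorts and functions. Officially the sorts are disjoint unary predicates and the functions are replaced by their graphs. A model may then contain \emph{unsorted} elements, which take part in no relation.

\subsection{Generalized Borel Sets}
The \emph{Borel} subsets of $2^\kappa$ form the least family which contains the sets $\{\eta\mid\eta(\alpha)=i\}$ and is closed under complements and unions of size $\kappa$. The same family is generated by the sets $\{\eta\mid p\subset\eta\}$ with $p\in2^{<\kappa}$. So if $2^{<\kappa}=\kappa$, these are the Borel sets of \cite{FHK,MMR,DMR}.

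We identify $2^X$ with $2^\kappa$ whenever $|X|=\kappa$. In this way structures with domain $\kappa$, pairs of them, and subtrees of $\kappa^{<\omega}$ become points of $2^\kappa$. The set of models of $T$ is Borel, and $\cong^\kappa_T$ is the set of pairs of isomorphic models of $T$.

A set is $\Sii$ if it is a projection of a Borel set. Thus $\cong^\kappa_T$ and all its classes are $\Sii$. A function is \emph{Borel} if preimages of Borel sets are Borel. A $\Sii$ set is \emph{$\Sii$-complete} if every $\Sii$ set is its preimage under a Borel function. We call $f\colon2^\kappa\to2^\kappa$ \emph{simple} if each coordinate of $f(\eta)$ depends on at most one coordinate of $\eta$. Simple functions are Borel.

\begin{Fact}[{\cite[Chapters 3 and 5]{DMR}}]\label{fact:DMR}
Suppose $\cf(\kappa)=\omega$ and $2^{<\kappa}=\kappa$, so that $\kappa$ is a strong limit.
\begin{enumerate}
\item The $\Sii$ sets are closed under unions of size $\kappa$.
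\item A set is Borel if and only if it and its complement are $\Sii$.
\item The set of subtrees of $\kappa^{<\omega}$ with an infinite branch is $\Sii$-complete and is not Borel.
\end{enumerate}
\end{Fact}

\begin{Lemma}\label{lem:card}
The set of pairs $(Y,Y')$ of subsets of $\kappa$ with $|Y|=|Y'|$ is Borel.
\end{Lemma}
\begin{proof}
By induction on $\xi\le\kappa$, the condition ``$Y\cap\xi$ has order type $\alpha$'' is Borel for every $\alpha\le\kappa$. At limit $\xi$ it says that $\alpha$ is the supremum of the earlier order types. Now take the union over all pairs $\alpha,\alpha'\le\kappa$ of equal cardinality.
\end{proof}

\subsection{Decompositions}
We follow \cite[Section 2]{HHL}. For $M\preccurlyeq N$, write $M\subset_{na}N$ if for every finite $F\subset M$, every formula over $M$ with a solution in $N\setminus M$ has a solution in $M$ which is not algebraic over $F$. A \emph{decomposition in} $\A$ is a family of countable models $M_s\subset_{na}\A$, indexed by a tree of finite sequences, such that:
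\begin{itemize}
\item if $s'$ is an immediate successor of $s$, then $M_s\subset_{na}M_{s'}$ and $\tp(M_{s'}/M_s)$ has weight one; if $s$ has an immediate predecessor $s^-$, then this type is orthogonal to $M_{s^-}$;
\item the models at the immediate successors of $s$ are independent over $M_s$.
\end{itemize}
A classifiable theory is \emph{shallow} if all decompositions in its models are well-founded, and \emph{deep} otherwise.

\begin{Fact}[{\cite{Sh,SB}; see \cite[Section 2]{HHL}}]\label{fact:Sh}\leavevmode
\begin{enumerate}
\item Let $T$ be classifiable. Every decomposition is an independent tree of models, and every model of $T$ is prime and minimal over each maximal decomposition in it.
\item If $T$ is classifiable and shallow, then $I(T,\kappa)<\beth_{\omega_1}(\mu(\kappa))$.
\item If $T$ is not classifiable or is deep, then $I(T,\kappa)=2^\kappa$ for all uncountable $\kappa$.
\end{enumerate}
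\end{Fact}

We need the following standard consequence of the theory of weight.

\begin{Lemma}\label{lem:pregeom}
Let $T$ be superstable and let $(N_j)_{j\in J}$ be countable extensions of a model $M$, each of weight one over $M$. The subsets of $J$ which index families independent over $M$ are the independent sets of a pregeometry on $J$.
\end{Lemma}
\begin{proof}
Take an $\aleph_1$-saturated $M'\succcurlyeq M$ independent from $\bigcup_jN_j$ over $M$. Passing from $M$ to $M'$ changes neither weights nor independence of the $N_j$. In the $\aleph_1$-prime model over $M'\cup N_j$ choose $a_j$ realizing a regular type over $M'$. Then $N_j$ dominates $a_j$ over $M'$. In particular they fork with each other, and since the weight is one, $a_j$ dominates $N_j$ as well. So a family of the $N_j$ is independent exactly when the corresponding family of the $a_j$ is. Finally, forking is a pregeometry on the realizations of regular types over $M'$.
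\end{proof}

\subsection{Forests}
Let $I$ be a countable well-founded tree. An \emph{$I$-forest} has a sort $X_\sigma$ for each node $\sigma\in I$ other than the root, and a \emph{parent map} $X_\sigma\to X_{\sigma^-}$ whenever $\sigma^-$ is not the root. The sorts without a parent map are the \emph{top sorts}. By the \emph{fibres} of a forest we mean the fibres of its parent maps together with its top sorts. A forest is \emph{rich} if all its fibres are infinite. For an ordinal $d$, let $t_d$ be the tree of strictly decreasing sequences of ordinals below $d$. Its root has rank $d$.

\begin{Lemma}\label{lem:forests}
Let $\mu=\mu(\kappa)$. We count forests of size $\le\kappa$ up to isomorphism.
\begin{enumerate}
\item If the root of $I$ has rank $\rho$, there are at most $\beth_{\rho+1}(\mu)$ $I$-forests.
\item If $\kappa\ge\aleph_\omega$ and $d<\omega_1$, there are at least $\min\{\kappa,\beth_d(\mu)\}$ rich $t_{d+1}$-forests.
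\end{enumerate}
\end{Lemma}
\begin{proof}
The isomorphism type of a forest is given by specifying, for each top sort and each possible isomorphism type of the forest of descendants, how many elements of that sort have descendants of that type.

(1) By induction there are at most $\beth_\rho(\mu)$ cardinals to specify, and $\mu^{\beth_\rho(\mu)}=\beth_{\rho+1}(\mu)$.

(2) Let $n(e)$ be the number of rich $t_e$-forests. Then $n(1)=\mu$, and $n$ is non-decreasing. Any non-empty set of at most $\kappa$ types of rich $t_e$-forests can be the set of types occurring in the top sort $X_{\langle e\rangle}$ of a rich $t_{e+1}$-forest. So $n(e+1)\ge2^{\min\{\kappa,n(e)\}}$ for $e\ge1$. By induction $n(1+d)\ge\min\{\kappa,\beth_d(\mu)\}$, and $1+d\le d+1$.
\end{proof}

\section{Complexity of Isomorphism Relations}

The following two theorems are our main results.

\begin{Thm}[$2^{<\kappa}=\kappa$]\label{thm:main}
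The following are equivalent.
\begin{enumerate}
\item $\cong^\kappa_T$ is Borel for every classifiable shallow $T$.
\item $\cong^\kappa_T$ is Borel for every $\omega$-stable classifiable shallow $T$.
\item $\cf(\kappa)>\omega$ or $\kappa\ge\beth_{\omega_1}(\mu(\kappa))$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:Td}
For every $d<\omega_1$ there is an $\omega$-stable classifiable shallow theory $T_d$ such that the following holds whenever $2^{<\kappa}=\kappa$. If $\cf(\kappa)=\omega$ and $\kappa\le\beth_d(\mu(\kappa))$, then $\cong^\kappa_{T_d}$ is $\Sii$-complete and not Borel. Otherwise it is Borel.
\end{Thm}

For example, the isomorphism relation of $T_\omega$ is $\Sii$-complete at $\beth_\omega$, and that of $T_0$ is $\Sii$-complete at every $\kappa=\beth_\kappa$ of countable cofinality. Under GCH, statement (1) of Theorem~\ref{thm:main} fails at $\aleph_\gamma$ for all countable limit $\gamma$, holds at $\aleph_{\omega_1}$ and $\aleph_{\omega_1+\omega}$, and fails again at the first fixed point of the aleph function.

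This section contains the two positive results. The proofs of the main theorems are completed at the end of Section~\ref{sec:cofomega}.

\subsection{The Case $\kappa^\omega=\kappa$}
The next proof is Shelah's classification by dimensions \cite[Chapter XIII]{Sh}, arranged so that only countable sequences are quantified over. For $\kappa^{<\kappa}=\kappa>2^{\aleph_0}$ the result is in \cite{FHK}.

\begin{Thm}[$\kappa^\omega=\kappa$]\label{thm:positive}
If $T$ is classifiable and shallow, then $\cong^\kappa_T$ is Borel.
\end{Thm}
\begin{proof}
A \emph{chain} in a model $\A$ is a non-empty finite sequence of $\omega$-sequences which enumerate the models of a linearly ordered decomposition in $\A$. Every model contains a one-term chain. Let $\Succ(c)$ be the set of chains which extend $c$ by one term. By Lemma~\ref{lem:pregeom}, applied to the last terms, it carries a pregeometry.

Order the types of chains in models of $T$ by extension. An infinite increasing sequence of such types would give an infinite decomposition in the union of its models. Since $T$ is shallow, there is no such sequence. So there is an ordinal rank $\rho(c)$, depending only on $\tp(c)$, which decreases when $c$ is extended. There are at most $2^{\aleph_0}\le\kappa$ types, so we can fix $\delta<\kappa^+$ above all these ranks.

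Let $\A$ and $\B$ be models of $T$ with domain $\kappa$. Their chains, tagged by the model, are elements of $2\times(\kappa^\omega)^{<\omega}$. Fix an enumeration of this set in order type $\kappa$, independent of $\A$ and $\B$. By recursion on $\beta\le\delta$ we define equivalence relations $E_\beta$ on the chains of the two models.

Suppose $E_\alpha$ is defined. Order its classes by their first elements in the enumeration. Well-order $\Succ(c)$ first by $E_\alpha$-class, and within each class by the enumeration. Let $B_\alpha(c)$ consist of those members of $\Succ(c)$ which are not in the closure of the earlier members. This is a basis of $\Succ(c)$. For a class $X$, the cardinal $|B_\alpha(c)\cap X|$ is the dimension of $\Succ(c)\cap X$ over the members of $\Succ(c)$ in earlier classes. Now let $c\,E_\beta\,c'$ hold if $\tp(c)=\tp(c')$ and
\[|B_\alpha(c)\cap X|=|B_\alpha(c')\cap X|\quad\text{for all }\alpha<\beta\text{ and all }E_\alpha\text{-classes }X.\]
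The relations $E_\beta$ become finer as $\beta$ grows.

\Claim{1} \emph{$\A\cong\B$ if and only if $c\,E_\delta\,c'$ for some one-term chains $c$ in $\A$ and $c'$ in $\B$.}

Let $g\colon\A\to\B$ be an isomorphism. We show by induction on $\beta$ that $c\,E_\beta\,g(c)$ for all chains $c$ in $\A$. If $\alpha<\beta$, then $g$ is an isomorphism of the pregeometries $\Succ(c)$ and $\Succ(g(c))$ which preserves each $E_\alpha$-class. So it preserves the relative dimensions above.

Conversely, call $c$ and $c'$ \emph{matched} if $c\,E_{\rho(c)+1}\,c'$. In that case, for $\alpha=\rho(c)$, there is a bijection $B_\alpha(c)\to B_\alpha(c')$ preserving $E_\alpha$-classes. Corresponding chains are again matched, because their ranks are below $\alpha$. Starting from matched one-term chains and iterating, we get decompositions in $\A$ and $\B$ with a common index tree, in which corresponding chains have the same type. They are maximal, because we took a basis at each node. By independence and stationarity of types over models, the enumerations induce an elementary map between the unions of the two decompositions. By Fact~\ref{fact:Sh}(1) this map extends to an elementary embedding $\A\to\B$, and by minimality the embedding is onto.

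\Claim{2} \emph{For fixed $c,c'$ and $\beta\le\delta$, the set of pairs $(\A,\B)$ for which $c\,E_\beta\,c'$ is Borel.}

For a fixed countable sequence from $\kappa$, having a given type is a Borel condition. Since $2^{\aleph_0}\le\kappa$, every property of its type is therefore Borel. The condition $M\subset_{na}\A$ is Borel by its definition. So being a chain is Borel, and so is independence of a given finite subset of $\Succ(c)$. A member $e$ of $\Succ(c)$ lies in $B_\alpha(c)$ exactly when $F\cup\{e\}$ is independent for every finite independent set $F$ of earlier members. Classes can be quantified over through their members. Thus the definition of $E_\beta$ from the earlier relations uses only quantifiers over sets of size $\le\kappa$ and equality of cardinalities. The claim follows by induction, using Lemma~\ref{lem:card}.

\medskip
By the two claims, $\cong^\kappa_T$ is a union of $\kappa$ Borel sets.
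\end{proof}

\subsection{Theories With Few Models}

\begin{Thm}[$2^{<\kappa}=\kappa$, $\cf(\kappa)=\omega$]\label{thm:few}
If $I(T,\kappa)\le\kappa$, then $\cong^\kappa_T$ is Borel.
\end{Thm}
\begin{proof}
Each isomorphism class is $\Sii$. Its complement is the union of a Borel set and at most $\kappa$ other classes, so it is $\Sii$ too. By Fact~\ref{fact:DMR} each class $C$ is Borel, and $\cong^\kappa_T$ is the union of the at most $\kappa$ sets $C\times C$.
\end{proof}

\section{Failure at Countable Cofinality}\label{sec:cofomega}

\subsection{The Theories $T_d$}
All graphs below are undirected and have no loops.

\begin{Def}\label{def:Td}
Let $d<\omega_1$. The theory $T_d$ has a sort $V$ and, for each $n<\omega$, sorts
\[U_n,\qquad L_{n,\sigma}\ \ (\varnothing\ne\sigma\in t_{d+1}),\qquad K_n,\qquad R_n,\qquad W_{n,i}\ \ (1\le i<\omega).\]
Its axioms say the following.
\begin{enumerate}
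\item There are parent maps $U_n\to V$ and $L_{n,\sigma}\to L_{n,\sigma^-}$, where $L_{n,\varnothing}$ means $U_n$. The sort $V$ and all fibres of these maps are infinite. So the descendants of $u\in U_n$ form a rich $t_{d+1}$-forest, which we call the \emph{label} of $u$.

\item $K_n$ is non-empty, and there is a map $K_n\times U_n\to K_n$ which generates a free action of the group $([U_n]^{<\omega},\triangle)$ on $K_n$. We write $a+e$ for the image of $a$ under the finite set $e$. For $u\in U_n$, $a,b\in K_n$ and $i\ge1$ put
\[
\theta_i(u,a,b)=\begin{cases}1&\text{if }b=a+e\text{ for some }e\text{ with }u\in e\text{ and }|e|\le i,\\0&\text{otherwise.}\end{cases}
\]

\item There is a surjection $R_n\to U_n\times K_n$, and $R_n$ carries a graph without cycles. A vertex over $(u,a)$ has exactly one neighbour over $(u,b)$ for each $b\ne a$, and no other neighbours.

\item There is a map $W_{n,i}\to R_n$, whose fibre over $x$ we denote by $W_i(x)$. The sort $W_{n,i}$ carries a graph. Each $y\in W_i(x)$ has exactly one neighbour in $W_i(x')$ for each neighbour $x'$ of $x$, and no other neighbours.

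\item A unary predicate $P$, regarded as a function into $\mathbb Z/2$, splits every $W_i(x)$ into two infinite parts. If $x$ lies over $(u,a)$, $x'$ lies over $(u,b)$, and $y\in W_i(x)$ is adjacent to $y'\in W_i(x')$, then
\[P(y')=P(y)+\theta_i(u,a,b).\]
\end{enumerate}
\end{Def}

These axioms are first-order. Indeed, (2) says that the elements of $U_n$ act as commuting involutions and that no product of $k\ge1$ distinct ones has a fixed point. Each $\theta_i$ is definable because of the bound on $|e|$, and it is symmetric in $a$ and $b$.

\begin{Def}
A \emph{skeleton} of $\A\models T_d$ is obtained by choosing, for each $n$,
\begin{itemize}
\item a \emph{base point} $a_n\in K_n$, and a set $O_n$ of representatives of the orbits in $K_n$ other than the orbit of $a_n$;
\item a set $C_n\subset R_n$ of vertices lying over $U_n\times\{a_n\}$, exactly one from each connected component of $R_n$.
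\end{itemize}
The skeleton is the following forest. Its top sorts are $V$, the sets $O_n$, and the set of unsorted elements. It contains the sorts $U_n$ and $L_{n,\sigma}$ with their parent maps. It has the sorts $C_n$, where the parent of a vertex over $(u,a_n)$ is $u$. Finally, each $x\in C_n$ has the children $W_i(x)\cap P$ and $W_i(x)\setminus P$, in two separate sorts for each $n$ and $i$.
\end{Def}

By axiom (3), every component has a vertex over $U_n\times\{a_n\}$, so skeletons exist for any choice of base points. They are $I_d$-forests for a fixed countable well-founded tree $I_d$ whose root has rank at most $d+4$.

Given a skeleton, every element of $K_n$, $R_n$ and $W_{n,i}$ has a unique \emph{name} of the following form.
\begin{itemize}
\item An element of $K_n$ is $o+e$, with $o\in O_n\cup\{a_n\}$ and $e\in[U_n]^{<\omega}$.
\item An element of $R_n$ is joined by a unique path to a unique $x\in C_n$. Its name is $(x;b_1,\dots,b_k)$, where $a_n=b_0,b_1,\dots,b_k$ are the $K_n$-coordinates along the path from $x$. By (3), the sequences that occur are exactly those with $b_{j+1}\ne b_j$ and $b_{j+2}\ne b_j$ throughout.
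\item An element of $W_{n,i}$ over $(x;b_1,\dots,b_k)$ is reached from a unique $y\in W_i(x)$ by lifting that path. Its name is $(y;b_1,\dots,b_k)$. If $u$ is the parent of $x$, its $P$-value is $P(y)+\sum_{j<k}\theta_i(u,b_j,b_{j+1})$.
\end{itemize}
All other elements belong to the skeleton and name themselves. After replacing each $b_j$ by its own name, a name consists of a finite tuple from the skeleton, arranged in one of countably many patterns.

\begin{Lemma}\label{lem:skeleton}\leavevmode
\begin{enumerate}
\item Every isomorphism between skeletons of models of $T_d$ extends, by acting on names, to an isomorphism of the models.
\item Suppose an $I_d$-forest has non-empty fibres in the sorts $C_n$, and infinite fibres in the sorts coming from $V$, $U_n$, $L_{n,\sigma}$ and $W_{n,i}$. Then it is a skeleton of a model of $T_d$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $f$ be the isomorphism of skeletons. Send base points to base points and $o+e$ to $f(o)+f[e]$. This is a bijection of the sorts $K_n$ which respects the action, and hence respects every $\theta_i$. Send $(z;b_1,\dots,b_k)$ to $(f(z);f(b_1),\dots,f(b_k))$. This is a bijection on $R_n$ and on $W_{n,i}$ which commutes with the maps in (3) and (4). Two vertices are adjacent exactly when the name of one extends the name of the other by one term, so the graphs are preserved. The formula for the $P$-value shows that $P$ is preserved.

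(2) Take the names as elements, and define the structure by the rules just described.
\end{proof}

\begin{Lemma}\label{lem:tame}
$T_d$ is complete, $\omega$-stable, classifiable and shallow. Moreover $I(T_d,\kappa)\le\beth_{d+5}(\mu(\kappa))$ for all $\kappa$.
\end{Lemma}
\begin{proof}
The bound follows from Lemmas \ref{lem:forests}(1) and \ref{lem:skeleton}(1). Call a model \emph{full} if all fibres of all its skeletons have size $\aleph_1$.

\Claim{1} \emph{Every model of size $\le\aleph_1$ has a full elementary extension.}

Define the distance between $a$ and $a+e$ in $K_n$ to be $|e|$, and use the graph distance in $R_n$. Each bound on distance is a first-order condition. Orbits in $K_n$ have infinite diameter, since $U_n$ is infinite. Components of $R_n$ have infinite diameter, since they are trees without leaves. So finitely many balls of finite radius never cover an orbit or a component.

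By compactness there is an elementary extension of size $\le\aleph_1$ with a new orbit in each $K_n$ and a new component over each old $u\in U_n$. We can also add a new unsorted element, and a new element to each of the infinite sets in axioms (1) and (5). Repeat this along a continuous elementary chain of length $\omega_1$ and take the union. This proves the claim.

\medskip
Any two full models have isomorphic skeletons and are therefore isomorphic. Hence $T_d$ is complete.

\Claim{2} \emph{$T_d$ is $\omega$-stable.}

Otherwise there are a countable model $M$ and a full $N\succcurlyeq M$ realizing $\aleph_1$ types over $M$. By elementarity, distinct orbits and distinct components of $M$ remain distinct in $N$. So a skeleton $S_M$ of $M$ extends to a skeleton $S_N$ of $N$, and the elements of $M$ keep their names.

All fibres of $S_N$ have size $\aleph_1$. Hence an isomorphism between countable subforests of $S_N$ extends, level by level, to an automorphism of $S_N$. Up to isomorphism over $S_M$, there are only countably many ways to generate a subforest from $S_M$ and a finite tuple. So the automorphisms of $S_N$ fixing $S_M$ pointwise have only countably many orbits on names. By Lemma~\ref{lem:skeleton}(1) they extend to automorphisms of $N$ fixing $M$ pointwise. This is a contradiction.

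\Claim{3} \emph{$T_d$ does not have DOP and is shallow.}

For an $\omega$-stable theory, DOP and deepness are properties of configurations of countable models, so they are unaffected by forcing which adds no reals. GCH below $\aleph_{\omega_1}$ can be forced without adding reals, so we may assume it. Then
\[I(T_d,\aleph_{\omega_1})\le\beth_{d+5}(\aleph_1)<\aleph_{\omega_1},\]
and Fact~\ref{fact:Sh}(3) gives the claim.
\end{proof}

\subsection{The Reduction}
Non-isomorphic skeletons can belong to the same model, because the base points can be moved. We now use this to code the following relation.

\begin{Def}
For $s\in\kappa^{<\omega}$ put $s(n)=\bot$ if $n$ is at least the length of $s$. For $S,S'\subset\kappa^{<\omega}$ write $S\sim S'$ if there is a bijection $\pi\colon S\to S'$ such that for every $n<\omega$ the set
\[\{s\in S\mid s(n)\ne\pi(s)(n)\}\]
is finite.
\end{Def}

This is an ultrametric version of the matching condition for eigenvalues in the Weyl--von Neumann theorem.

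\begin{Lemma}\label{lem:shift}
A non-empty tree $t\subset\kappa^{<\omega}$ has an infinite branch if and only if $t\sim t\setminus\{\varnothing\}$.
\end{Lemma}
\begin{proof}
Let $x$ be an infinite branch. Put $\pi(x\rest k)=x\rest(k+1)$ for all $k$, and let $\pi$ fix the other nodes. Then $s(n)\ne\pi(s)(n)$ only for $s=x\rest n$.

Conversely, let $\pi$ witness $t\sim t\setminus\{\varnothing\}$, and put $s_k=\pi^k(\varnothing)$. The $s_k$ are distinct, because $\pi$ is injective and $\varnothing$ is not in its range. Hence for each $n$ the sequence $(s_k(n))_{k<\omega}$ is eventually constant, say with value $x(n)$.

Suppose $x(n)=\bot$ for some $n$. Then for large $k$ the sequence $s_k$ has length at most $n$ and agrees with $x$ below $n$. So $s_k$ is eventually constant, a contradiction. Thus $x\in\kappa^\omega$. Each $x\rest n$ is an initial segment of some $s_k$, so $x$ is a branch of $t$.
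\end{proof}

\begin{Thm}\label{thm:reduction}
Suppose $\aleph_\omega\le\kappa\le\beth_d(\mu(\kappa))$. There is a simple function $S\mapsto\A(S)$ from subsets of $\kappa^{<\omega}$ to models of $T_d$ with domain $\kappa$ such that
\[\A(S)\cong\A(S')\iff S\sim S'.\]
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:forests}(2), fix pairwise non-isomorphic rich $t_{d+1}$-forests $\Lambda_\xi$, $\xi<\kappa$, of size $\le\kappa$. Let $A_0=\omega$ and $A_1=\omega_1\setminus\omega$, and let $A_*\subset\omega_1$ be uncountable with uncountable complement.

Let $V$ be the disjoint union of $\kappa^{<\omega}$ and a further set of size $\kappa$. Let $U_n=V\times\{n\}\times\kappa$, where $(v,n,\xi)$ has parent $v$ and label $\Lambda_\xi$. For $u=(v,n,\xi)$ define
\[
\varepsilon_S(u)=\begin{cases}1&\text{if }v\in S\text{ and }v(n)=\xi,\\0&\text{if }v\in S\text{ and }v(n)\ne\xi,\\ *&\text{if }v\notin S.\end{cases}
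\]
Let $C_n$ have one element $x_u$ with parent $u$ for each $u\in U_n$. For every $i\ge1$ let $W_i(x_u)$ be a copy of $\omega_1$, in which $P$ is the copy of $A_{\varepsilon_S(u)}$. Let the sets $O_n$ and the set of unsorted elements be empty.

Let $\A(S)$ be the model built from this skeleton by Lemma~\ref{lem:skeleton}(2). We identify $K_n$ with $[U_n]^{<\omega}$, the base point being $\varnothing$. The set of names has size $\kappa$. Neither it nor any relation other than $P$ depends on $S$. Whether a given element lies in $P$ depends only on whether $v\in S$, for a single $v$. So after a fixed identification of the names with $\kappa$, the function $S\mapsto\A(S)$ is simple.

In $\A(S)$ every set $W_i(x)$ has size $\aleph_1$. Define its \emph{value} to be $0$ if its part in $P$ is countable, $1$ if its part outside $P$ is countable, and $*$ otherwise. We add values modulo $2$, with $*+0=*+1=*$. The value of $W_i(x_u)$ is $\varepsilon_S(u)$. By axioms (4) and (5), passing along an edge from a vertex over $(u,a)$ to a vertex over $(u,b)$ adds $\theta_i(u,a,b)$ to the value.

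\Claim{1} \emph{If $x$ lies over $(u,a)$, then for all large $i$ the value of $W_i(x)$ is $\varepsilon_S(u)+1$ if $u\in a$, and $\varepsilon_S(u)$ if $u\notin a$.}

Let $\varnothing=b_0,\dots,b_k=a$ be the $K_n$-coordinates along the path from $x_u$ to $x$. Suppose $i\ge|b_j\mathbin{\triangle}b_{j+1}|$ for all $j<k$. Then $\theta_i(u,b_j,b_{j+1})=1$ exactly when $u\in b_j\mathbin{\triangle}b_{j+1}$. The number of such $j$ is odd exactly when $u\in a$.

\Claim{2} \emph{If $\A(S)\cong\A(S')$, then $S\sim S'$.}

Let $f$ be an isomorphism and let $\pi$ be its restriction to $V$. Since the labels $\Lambda_\xi$ are non-isomorphic, $f(v,n,\xi)=(\pi(v),n,\xi)$. Let $e_n\in[U_n]^{<\omega}$ be the image under $f$ of the point $\varnothing\in K_n$. Then $f(x_u)$ lies over $(f(u),e_n)$, and $f$ preserves values. Applying Claim~1 in $\A(S')$, we get for $u\in U_n$
\[
\varepsilon_S(u)=\begin{cases}\varepsilon_{S'}(f(u))+1&\text{if }f(u)\in e_n,\\ \varepsilon_{S'}(f(u))&\text{otherwise.}\end{cases}
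\]
In particular $\varepsilon_S(u)=*$ if and only if $\varepsilon_{S'}(f(u))=*$, so $\pi[S]=S'$. If $s\in S$ and $s(n)\ne\pi(s)(n)$, then $\varepsilon_S(u)\ne\varepsilon_{S'}(f(u))$ for some $u=(s,n,\xi)$, and so $f(u)\in e_n$. Since $e_n$ is finite, there are only finitely many such $s$.

\Claim{3} \emph{If $S\sim S'$, then $\A(S)\cong\A(S')$.}

Let $\pi$ witness $S\sim S'$. Both $V\setminus S$ and $V\setminus S'$ have size $\kappa$, so we can extend $\pi$ to a permutation of $V$. Put $f(v,n,\xi)=(\pi(v),n,\xi)$ and
\[e_n=\{f(u)\mid u\in U_n,\ \varepsilon_S(u)\ne\varepsilon_{S'}(f(u))\}.\]
Only those $s\in S$ with $s(n)\ne\pi(s)(n)$ contribute to $e_n$, and each contributes at most two elements. So $e_n$ is finite and is a point of $K_n$.

We choose a new skeleton of $\A(S')$ with base points $e_n$. For $u'\in U_n$, select a vertex $x'_{u'}$ over $(u',e_n)$ by walking from $x_{u'}$ through the following $K_n$-coordinates:
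\[
\varnothing,\ e_n\quad\text{if }u'\notin e_n;\qquad\qquad\varnothing,\ \{u'\},\ e_n\quad\text{if }u'\in e_n.
\]
A step between equal coordinates is omitted. In the first case no value changes. In the second case the first step adds $1$ to the value for \emph{every} $i\ge1$. The second step changes nothing, because $u'\notin\{u'\}\mathbin{\triangle}e_n$.

By the definition of $e_n$, the set $W_i(x'_{f(u)})$ therefore has value $\varepsilon_S(u)$ for all $u$ and all $i\ge1$. The value determines the cardinalities of both parts of the set. So $\pi$, $f$ and $x_u\mapsto x'_{f(u)}$ extend to an isomorphism from the original skeleton of $\A(S)$ onto the new skeleton of $\A(S')$. Now apply Lemma~\ref{lem:skeleton}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Td}]
The stability theoretic properties are given by Lemma~\ref{lem:tame}. Assume $2^{<\kappa}=\kappa$.

If $\cf(\kappa)>\omega$, then $\kappa^\omega=\kappa$, and Theorem~\ref{thm:positive} applies. If $\cf(\kappa)=\omega$ and $\beth_d(\mu(\kappa))<\kappa$, then $\beth_{d+5}(\mu(\kappa))<\kappa$ because $\kappa$ is a strong limit, and Theorem~\ref{thm:few} applies.

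In the remaining case consider the Borel function
\[t\mapsto\big(\A(t\cup\{\varnothing\}),\ \A(t\setminus\{\varnothing\})\big)\]
on subtrees of $\kappa^{<\omega}$. By Lemma~\ref{lem:shift} and Theorem~\ref{thm:reduction}, the two models are isomorphic exactly when $t$ has an infinite branch. By Fact~\ref{fact:DMR}(3), $\cong^\kappa_{T_d}$ is $\Sii$-complete and not Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\Rightarrow$(2) is trivial. If (3) fails, then $\cf(\kappa)=\omega$ and $\kappa\le\beth_d(\mu(\kappa))$ for some $d<\omega_1$, so $T_d$ refutes (2). Assume (3). If $\cf(\kappa)>\omega$, then $\kappa^\omega=\kappa$ and Theorem~\ref{thm:positive} gives (1). Otherwise (1) follows from Fact~\ref{fact:Sh}(2) and Theorem~\ref{thm:few}.
\end{proof}

\section{Failure Below the Continuum}

The equation $\kappa^\omega=\kappa$ also fails when $\kappa<2^{\aleph_0}$. Here a much simpler theory can have a non-Borel isomorphism relation, even for regular $\kappa$. Recall that our Borel sets are generated by the basic open sets, and not by arbitrary unions of them.

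A \emph{Q-set} is a set $Q\subset2^\omega$ all of whose subsets are relatively $F_\sigma$. Under Martin's Axiom, every subset of $2^\omega$ of size less than $2^{\aleph_0}$ is a Q-set \cite{MS}.

\begin{Thm}\label{thm:Q}
There is an $\omega$-stable classifiable shallow theory $T^*$ such that $\cong^\kappa_{T^*}$ is not Borel whenever there is a Q-set of size $\kappa$.
\end{Thm}

A \emph{Borel code} is a well-founded tree $Z\subset\kappa^{<\omega}$ with more than one node, whose inner nodes are labelled by $\bigwedge$ or $\bigvee$ and whose leaves are labelled by conditions ``$\eta(\alpha)=i$''. Truth of a node at $\eta$ is defined by recursion. Every Borel set is the set of points at which the root of some code is true.

\begin{Lemma}\label{lem:diag}
If every Borel set is the preimage of $A$ under a simple function, then $A$ is not Borel.
\end{Lemma}
\begin{proof}
Suppose $A$ has a code of rank $\alpha$. Replacing each leaf by a code of rank $1$, we see that every preimage of $A$ under a simple function has a code of rank at most $1+\alpha$.

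Regard labelled subtrees of $\kappa^{<\omega}$ as points $\zeta\in2^\kappa$. By induction on $\beta<\kappa^+$, for each $z\in\kappa^{<\omega}$ the condition ``$z$ is a node of $\zeta$ of rank $\le\beta$ which is true at $\eta$'' is Borel in $(\zeta,\eta)$. So the set of those $\zeta$ which are not codes of rank $\le1+\alpha$ true at $\zeta$ is Borel. By diagonalization it has no code of rank $\le1+\alpha$, a contradiction.
\end{proof}

We will evaluate Borel codes by systems of parity constraints. Such constraints are a familiar device for simulating circuits in the theory of finite graph isomorphism; see \cite{To}.

\begin{proof}[Proof of Theorem \ref{thm:Q}]
The theory $T^*$ has infinite sorts $X_1,\dots,X_4$ with parent maps $X_{k+1}\to X_k$. For each $i\in2^{<\omega}$ it has a two-element sort $F_i$, and a sort $W_i$ with a map $W_i\to X_4\times F_i$. All fibres of all these maps are infinite. Once the points of the sorts $F_i$ are named, a model is just a forest over a tree of finite rank. The proof of Lemma~\ref{lem:tame}, with this forest as the skeleton, shows that $T^*$ is complete, $\omega$-stable, classifiable and shallow.

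Let $F_i=\{0,1\}$. A \emph{colour} is a partial function $c$ from $2^{<\omega}$ to $2$. We give $x\in X_4$ the colour $c$ by letting the fibre of $W_i$ over $(x,j)$ have size $\aleph_1$ if $c(i)=j$, and size $\aleph_0$ otherwise.

Let $\F$ be a set of sets of sets of sets of colours, where all the sets involved are non-empty and of size $\le\kappa$. It determines a model $\A(\F)$. The sort $X_1$ consists of $\aleph_0$ copies of each member of $\F$. The children of a copy of a set are $\aleph_0$ copies of each of its members, and the elements of $X_4$ get the colours of which they are copies. Finally we add $\kappa$ unsorted elements.

A function $g\colon2^{<\omega}\to2$ acts on colours by addition modulo $2$, and hence on such families $\F$. An isomorphism acts on each $F_i$ by adding some bit $g(i)$. Therefore
\[\A(\F)\cong\A(\F')\iff\F+g=\F'\text{ for some }g.\]

Fix a Borel code $Z$ with root $r$, and let $\eta\in2^\kappa$. Consider the following constraints on a function $h\colon Z\to2$.
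\begin{enumerate}
\item If $z$ is labelled $\bigwedge$ and $z'$ is an immediate successor of $z$, then $h(z)=h(z')$.
\item If $z$ is labelled $\bigvee$, then $h$ takes the value $1$ a finite even number of times on the set consisting of $z$ and its immediate successors.
\item If $z$ is a leaf, then $h(z)\in\{0,\varepsilon_z\}$, where $\varepsilon_z$ is the truth value of $z$ at $\eta$.
\end{enumerate}

\Claim{1} \emph{The root is true at $\eta$ if and only if the constraints have a solution with $h(r)=1$.}

For any solution, induction on rank shows that every $z$ with $h(z)=1$ is true. Conversely, suppose the root is true. Starting from the root, keep all immediate successors of each kept $\bigwedge$-node, and one true immediate successor of each kept $\bigvee$-node. The characteristic function of the set of kept nodes is a solution. This proves the claim.

\medskip
Each single constraint has the form $h\rest D\in H$, where $D\subset Z$ and $H$ is a subgroup of $2^D$ of size $\le\kappa$. The sets $D$ of different constraints are distinct, and none of them is $\{r\}$.

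Identify the nodes of $Z$ with distinct points of a Q-set, and let $A_z\subset2^{<\omega}$ be the set of finite initial segments of $z$. For $j<2$, $y\in2^D$ and $Y\subset2^D$ define
\begin{align*}
b(z,j)&=\{c\colon A_z\to2\mid c(i)=j\text{ for all but finitely many }i\},\\
v(y)&=\{b(z,y(z))\mid z\in D\},\\
w(Y)&=\{v(y)\mid y\in Y\}.
\end{align*}
For $j<2$ let $\F^j_\eta$ consist of the sets $w(H)$ for all the constraints, together with $w(\{y_j\})$, where $y_j$ is the function on $\{r\}$ with value $j$.

\Claim{2} \emph{$\F^0_\eta+g=\F^1_\eta$ for some $g$ if and only if the constraints have a solution with $h(r)=1$.}

Suppose $\F^0_\eta+g=\F^1_\eta$. Adding $g$ preserves the domains of colours. For each $z\in Z$ the set $b(z,0)$ occurs in $\F^0_\eta$, so it is sent to $b(z,0)$ or to $b(z,1)$. Thus $g$ is almost constant on $A_z$, say with value $h(z)$. Then $w(Y)+g=w(Y+h\rest D)$ for all $Y\subset2^D$. Since the sets $D$ are distinct, we get $H+h\rest D=H$ for each constraint, and $h(r)=1$.

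For the converse, by the same computation it suffices to find, for any $h\colon Z\to2$, a function $g$ which is almost constant with value $h(z)$ on each $A_z$. Since $Z$ is a Q-set, it is covered by closed sets $G_0,G_1,\ldots\subset2^\omega$ such that $h$ has a constant value $j_k$ on $Z\cap G_k$. Put $g(i)=j_k$ for the least $k$ such that $G_k$ contains a point extending $i$, and $g(i)=0$ if there is no such $k$. Let $z\in Z$, and let $k$ be least with $z\in G_k$. The earlier sets are closed and omit $z$, so $g(i)=j_k=h(z)$ for all long enough $i\in A_z$. This proves the claim.

\medskip
Only the constraints of the third kind depend on $\eta$. For such a constraint, build the model with $\aleph_0$ copies of $\{b(z,0)\}$ and $\aleph_0$ copies of $\{b(z,\varepsilon_z)\}$; this does not change its isomorphism type. Changing $\varepsilon_z$ then only exchanges the two values of the maps $W_i\to F_i$, $i\in A_z$, below the latter copies. So the function $\eta\mapsto(\A(\F^0_\eta),\A(\F^1_\eta))$ can be taken to be simple.

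By the two claims, the preimage of $\cong^\kappa_{T^*}$ under this function is the set coded by $Z$. As $Z$ was arbitrary, Lemma~\ref{lem:diag} finishes the proof.
\end{proof}

\section{Further Research}

Theorem~\ref{thm:main} settles one direction of $(*)$ for all $\kappa$ with $2^{<\kappa}=\kappa$. We have not settled the other direction at countable cofinality.

\begin{Open}
Let $\kappa$ be a strong limit of countable cofinality. Can a non-classifiable theory have a Borel isomorphism relation at $\kappa$?
\end{Open}

Theorem~\ref{thm:Td} concerns $\cong^\kappa_{T_d}$ as a set of pairs. It does not provide a Borel reduction of graph isomorphism to $\cong^\kappa_{T_d}$ as an equivalence relation. It does remove the obstacle which, at regular cardinals, prevents a deep theory from reducing to a shallow one.

\begin{Open}
At $\beth_\omega$, can the isomorphism relation of a deep theory be Borel reducible to that of a classifiable shallow theory?
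\end{Open}

\begin{Open}
Is it consistent with the failure of CH that $\cong^{\aleph_1}_T$ is Borel for every classifiable shallow $T$?
\end{Open}

\begin{thebibliography}{99}

\bibitem{BH} E. Bouscaren and E. Hrushovski, \emph{Classifiable theories without finitary invariants}, Ann. Pure Appl. Logic 142 (2006), 296--320.

\bibitem{DMR} V. Dimonte and L. Motto Ros, \emph{Generalized descriptive set theory at singular cardinals of countable cofinality}, arXiv:2511.16188.

\bibitem{FHK} S.-D. Friedman, T. Hyttinen and V. Kulikov, \emph{Generalized descriptive set theory and classification theory}, Mem. Amer. Math. Soc. 230 (2014), no. 1081.

\bibitem{HHL} B. Hart, E. Hrushovski and M. C. Laskowski, \emph{The uncountable spectra of countable theories}, Ann. of Math. 152 (2000), 207--257.

\bibitem{HMV} T. Hyttinen, M. Moreno and J. V\"a\"an\"anen, \emph{On Borel subsets of generalized Baire spaces}, arXiv:2507.15427.

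\bibitem{Ko} M. Koerwien, \emph{A complicated $\omega$-stable depth 2 theory}, J. Symbolic Logic 76 (2011), 47--65.

\bibitem{MMR} F. Mangraviti and L. Motto Ros, \emph{A descriptive Main Gap Theorem}, J. Math. Log. 21 (2021); arXiv:1909.07841.

\bibitem{MS} D. A. Martin and R. M. Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic 2 (1970), 143--178.

\bibitem{Sh} S. Shelah, \emph{Classification theory and the number of non-isomorphic models}, second edition, North-Holland, 1990.

\bibitem{SB} S. Shelah and S. Buechler, \emph{On the existence of regular types}, Ann. Pure Appl. Logic 45 (1989), 277--308.

\bibitem{To} J. Tor\'an, \emph{On the hardness of graph isomorphism}, SIAM J. Comput. 33 (2004), 1093--1108.

\end{thebibliography}

\end{document}
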